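\documentclass[10pt,journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Time reversal identifies Granger-causal networks under arbitrary mixed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noise that is shared between sensors can create, hide or reverse Granger causality. Time-reversed Granger causality is known to reject mixtures of non-interacting sources, and to find the direction of unidirectional flow between two noise-free variables. Here we treat interaction and noise together, for any number of variables and with feedback. We prove that the complete Granger-causal graph of a stable vector autoregression, and the filter on each edge, are determined by the distribution of the noisy observations, provided that variables with outgoing edges have non-Gaussian innovations. The noise may be an unknown mixture of infinitely many independent sources with arbitrary dynamics, plus a Gaussian process, at any signal-to-noise ratio. Non-Gaussianity cannot be dropped. The proof applies time reversal to exponentially tilted covariances. For i.i.d.\ innovations with non-zero kurtosis, the same idea gives Yule-Walker equations that are free of noise. From these we obtain an estimator that recovers the graph in polynomial time from polynomially many samples, and a test with a finite-sample bound on its false positive rate.
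\end{abstract}

\begin{IEEEkeywords}
Granger causality, time reversal, mixed noise, identifiability, cumulants
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{G}{ranger} causality \cite{Granger} describes directed interaction in terms of prediction. It is usually wanted for signals that are observed only through noise, and noise changes what predicts what \cite{Nalatore,Nolte}. The difficulty is greatest when the noise is \emph{mixed}. In electroencephalography (EEG), every sensor picks up a large and unknown number of background sources, which are autocorrelated and need not be Gaussian.

Haufe et al.\ \cite{Haufe13} observed that the covariances of such a mixture do not change under time reversal, and proposed to compare causality scores in the two directions of time. This time-reversed Granger causality (TRGC) rejects pure mixtures and performs well in simulations \cite{Vinck}. Winkler et al.\ \cite{Winkler} proved that it finds the correct direction for two noise-free variables with unidirectional flow. They left three questions open: bidirectional flow, more than two variables, and bounds on false positives when a true interaction is superimposed with noise. In larger networks, the effect of time reversal on Granger scores is more complicated \cite{Korenek}, and it continues to be used there as a heuristic \cite{Alexandre}. Behind these questions lies a more basic one: do observations with mixed noise determine the causal graph at all?

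Three lines of work bear on this question. First, antisymmetrized bispectra \cite{Chella} and polyspectra \cite{Basti} vanish on mixtures of independent sources. They have been used to detect cross-frequency coupling, and by Jurhar et al.\ \cite{Jurhar} to estimate a single delay between two channels under mixed non-Gaussian noise. This cancellation is the closest precursor of our method. Second, dynamic errors-in-variables models are in general not identified by covariances \cite{AD}. Higher cumulants identify them if the noise is independent across channels, is Gaussian, or has vanishing cumulants of the order used \cite{Deistler,Tugnait,DG}; see \cite{Tang} for recent work on cumulant Yule-Walker estimators. Third, non-Gaussianity identifies mixed autoregressive sources without noise \cite{Gomez,Haufe10}, and overcomplete mixtures of non-interacting AR(1) sources \cite{GJ}. Geiger et al.\ \cite{Geiger} identify generic first-order autoregressions that have no more hidden than observed components. To our knowledge, no earlier result identifies a causal network under mixed noise with an unrestricted number of unrestricted sources.

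This paper gives such a result and makes it constructive. After introducing the model (Section~\ref{sec:model}), we extend the time-reversal symmetry of mixed noise from its covariances to its whole distribution (Section~\ref{sec:tilt}). A minimal example shows that covariances alone cannot suffice (Section~\ref{sec:example}). We then prove our main result: the graph and all coupling filters are identifiable, without any genericity condition (Section~\ref{sec:main}). The result extends to a class of hidden common causes, and to unknown mixing of the interacting signals themselves.

The second part of the paper (Section~\ref{sec:est}) gives the estimator, its sample complexity and the bound on false positives. Section~\ref{sec:disc} discusses which assumptions are necessary.

\section{Theory}

All random variables have mean zero. The coordinate vectors are $e_j$, and $L$ is the lag operator. A \emph{filter} is a series $\phi(\lambda)=\sum_t\phi^{(t)}\lambda^t$ with real scalar, vector or matrix coefficients. It is \emph{causal} if $\phi^{(t)}=0$ for $t<0$, and \emph{summable} if $\sum_t|\phi^{(t)}|<\infty$. We write $\|\phi\|^2=\sum_t|\phi^{(t)}|^2$. For a process $x$, we put
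\[
\phi[x]:=\sum_t\phi^{(t)}x_{-t},
\]
so that $\phi[\psi(L)x]=(\phi\psi)[x]$. Two non-zero causal summable column filters $\bff,\mathbf g$ are \emph{parallel} if $f_kg_l-f_lg_k\equiv0$ for all $k,l$.

\subsection{The network and its observations}
\label{sec:model}

The signal $\bs_t\in\R^d$, $d\ge2$, is a stable vector autoregressive (VAR) process of finite or infinite order,
\begin{equation}
A(L)\,\bs_t=\epsilon_t,\qquad A(0)=I. \label{eq:var}
\end{equation}
Here $A$ is causal and summable, and $\det A(\lambda)\neq0$ for $|\lambda|\le1$. By Wiener's lemma, $H:=A^{-1}$ is causal and summable, with $H(0)=I$. We denote the rows of $A$ by $\ba_i$ and the columns of $H$ by $\bh_j$.

For $j\ne i$, the \emph{Granger-causal graph} has an edge $j\to i$ if $A_{ij}\not\equiv0$. That is, the past of node $j$ enters the best prediction of node $i$ from the past of all nodes. The \emph{coupling filter} is the power series $G_{ij}:=-A_{ij}/A_{ii}$. A node with an outgoing edge is a \emph{sender}, and $\cS$ is the set of senders. Cycles are allowed. Since $\bh_j(0)=e_j$ and $A\bh_j=e_j$,
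\begin{equation}
\begin{aligned}
j\notin\cS\ &\Leftrightarrow\ \bh_j\text{ is parallel to }e_j\\
&\Leftrightarrow\ \bh_j\text{ is parallel to a constant vector.}
\end{aligned}\label{eq:sender}
\end{equation}

We observe
\begin{equation}
\bz_t=\bs_t+\eta_t \label{eq:obs}
\end{equation}
under the following assumptions.
\begin{enumerate}[label=(A\arabic*),leftmargin=1cm]
\item The innovation sequences $\epsilon_1,\dots,\epsilon_d$ are mutually independent. Each is a strictly stationary martingale difference sequence with finite, positive variance.
\item For every sender $j$, the sequence $\epsilon_j$ is not a Gaussian process.
\item The noise is weakly stationary, independent of $\epsilon$, and of the form
\[
\eta_t=\gamma_t+\sum_{k=1}^\infty b_k\,\nu_{k,t},
\]
with convergence in mean square. The $b_k$ are constant vectors, $\gamma$ is a Gaussian vector process, the $\nu_k$ are scalar processes of finite variance, and $\gamma,\nu_1,\nu_2,\dots$ are mutually independent.
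\end{enumerate}
Assumption (A1) covers i.i.d.\ innovations as well as innovations with fluctuating volatility. In (A3), nothing is known about the patterns $b_k$ or about the laws, dynamics and power of the sources. The Gaussian part may have lagged interactions of its own.

\subsection{Time reversal of tilted covariances}
\label{sec:tilt}

For square-integrable real $U,V,W$ with $\Var W\le1$, define the \emph{tilted covariance}
\begin{equation}
\Cov_W(U,V):=\frac{\E\,UVe^{\ii W}}{\E\,e^{\ii W}}-\frac{\E\,Ue^{\ii W}\ \E\,Ve^{\ii W}}{(\E\,e^{\ii W})^2}. \label{eq:tilt}
\end{equation}
Such quantities were used for source separation by Yeredor \cite{Yeredor}. Since $\operatorname{Re}\E e^{\ii W}\ge1/2$, the form \eqref{eq:tilt} is jointly continuous in mean square and bounded by $6(\Var U\Var V)^{1/2}$. It equals
\[
-\partial_x\partial_y\log\E\,e^{\ii(W+xU+yV)}\big|_{x=y=0}.
\]
It is therefore additive when $(U,V,W)$ is a sum of independent triples. For a Gaussian triple it is the ordinary covariance.

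Let $u$ be a row filter with finitely many non-zero coefficients and $\Var u[\bz]\le1$. We compare a pair of time points with the same pair in reverse order:
\begin{equation}
D^u_\bz(t,t'):=\Cov_{u[\bz]}(\bz_t,\bz_{t'})-\Cov_{u[\bz]}(\bz_{t'},\bz_t).
\end{equation}
This is a matrix, with \eqref{eq:tilt} applied entry by entry. For $u=0$, it is the difference between the cross-covariances of the original and the time-reversed process, on which TRGC is based.

\begin{lemma}\label{lem:noise}
Under {\upshape(A3)}, the contrast $D^u_\eta(t,t')$ does not depend on $u$.
\end{lemma}
\begin{IEEEproof}
Suppose first that there are finitely many sources. By additivity, source $k$ contributes
\[
b_kb_k^\top\,\Cov_{(ub_k)[\nu_k]}(\nu_{k,t},\nu_{k,t'})
\]
to $\Cov_{u[\eta]}(\eta_t,\eta_{t'})$. This is symmetric in $t$ and $t'$, so it cancels in $D^u_\eta$. The contribution of $\gamma$ does not depend on $u$. The general case follows by continuity in mean square.
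\end{IEEEproof}

Lemma~\ref{lem:noise} is a moment-light form of the cancellation in \cite{Haufe13,Chella,Basti}. Read as a differential equation for the log characteristic function, it is John's equation from integral geometry \cite{John}, up to a constant. Our task is to show that what survives the cancellation determines the network.

\subsection{A minimal example}
\label{sec:example}

Let $c>0$, and let $\bs_t=[x_t,y_t]^\top$ with
\[
x_t=\epsilon_{1,t},\qquad y_t=c\,x_{t-1}+\epsilon_{2,t},
\]
where the innovations are i.i.d.\ with unit variance. Add two sources with patterns $[1,1]^\top$ and $[1,-1]^\top$, given by $\sqrt{c/2}\,(w_t-w_{t-1})$ and $\sqrt{c/2}\,(w'_t+w'_{t-1})$. Here $w,w'$ are independent standard Gaussian white noises. Then
\[
\E\,\bz_t\bz_t^\top=\begin{bmatrix}1+2c&0\\0&(1+c)^2\end{bmatrix},\quad
\E\,\bz_t\bz_{t-1}^\top=\begin{bmatrix}0&-c\\0&0\end{bmatrix},
\]
and the covariances vanish at all longer lags. These are exactly the covariances of the \emph{noise-free} process
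\[
y'_t=\epsilon'_{2,t},\qquad x'_t=-\frac{c}{(1+c)^2}\,y'_{t-1}+\epsilon'_{1,t},
\]
with independent innovations of variances $\Var\epsilon_2'=(1+c)^2$ and $\Var\epsilon_1'=1+2c-c^2/(1+c)^2$. Its only edge points the other way.

Hence every covariance-based method that is correct without noise is wrong here. This includes difference-based TRGC, by \cite[Theorem~2]{Winkler}. If the innovations are Gaussian, the two models have the same law, and no method can be correct for both. Thus (A2) cannot be dropped.

Now let $\epsilon_1$ have fourth cumulant $\kappa_1\ne0$. Writing $z_{j,t}$ for the entries of $\bz_t$, put
\[
k(t)=\cum(\bz_t,z_{1,0},z_{1,0},z_{2,1})-\cum(\bz_t,z_{1,0},z_{1,1},z_{2,0}).
\]
Then $k(0)=\kappa_1c\,[1,0]^\top$ and $k(1)=\kappa_1c\,[0,c]^\top$, whatever sources are added. This is the true impulse response, up to a factor: first $x$, then $y$ with gain $c$.

\subsection{Identifiability of the network}
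\label{sec:main}

We now state the main result.

\begin{theorem}\label{thm:main}
If two models \eqref{eq:var}, \eqref{eq:obs} satisfy {\upshape(A1)--(A3)} and give the same law to $\bz$, then they have the same Granger-causal graph and the same coupling filters $G_{ij}$.
\end{theorem}

Winkler et al.\ also simulate hidden common causes, which mislead TRGC, and they discuss mixtures of interacting sources. The next theorem addresses both situations, in each case with noise added.

\begin{theorem}\label{thm:ext}
Assume {\upshape(A1)--(A3)} for both models being compared.
\begin{enumerate}[label=\upshape(\alph*)]
\item Theorem~\ref{thm:main} remains true if the right side of \eqref{eq:var} is replaced by $\epsilon_t+\sum_k\beta_k(L)\zeta_{k,t}$, with a finite but unknown number of hidden causes $\zeta_k$. Here the $\zeta_k$ are further independent sequences as in {\upshape(A1)}, independent of $\eta$. Each $\beta_k$ is a causal summable column filter such that $\beta_k(0)$ has at least two non-zero entries.
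\item Replace \eqref{eq:obs} by $\bz_t=M\bs_t+\eta_t$, where $d$ and the matrix $M$ of full column rank are unknown. Then the law of $\bz$ determines the number of senders, and their columns of $M$ up to order and scale. Among models in which every node is a sender, it determines $d$, $M$, the graph and all $G_{ij}$, up to relabeling and rescaling the nodes.
\end{enumerate}
\end{theorem}

The condition in (a) says that the earliest effect of a hidden cause reaches at least two nodes. It holds almost surely when the lag-one coefficients from the hidden cause to two nodes are drawn at random, as in the simulation in \cite{Winkler}. Both theorems follow from one matching statement.

\begin{prop}\label{prop:match}
Suppose that the processes
\[
\sum_{m=1}^{N_1}\bff_m(L)\epsilon_m+\eta\quad\text{and}\quad\sum_{m=1}^{N_2}\bff'_m(L)\epsilon'_m+\eta'
\]
have the same law. Here $1\le N_1,N_2<\infty$, the column filters are non-zero, causal and summable, and each side satisfies {\upshape(A1)} and {\upshape(A3)}. Suppose that $\epsilon_1$ is not Gaussian, and that $\bff_1$ is parallel neither to a constant vector nor to any of $\bff_2,\dots,\bff_{N_1}$. Then $\bff_1$ is parallel to some $\bff'_m$.
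\end{prop}

\emph{Sketch of the proof.} The classical argument for results of this kind removes the sources one at a time, by taking finite differences of log characteristic functions \cite{KLR}. It cannot remove infinitely many. We instead remove all noise sources at once with Lemma~\ref{lem:noise}, and use finite differences only for the remaining filters.

The price is that we then control only an antisymmetric part of the tilted covariance of $\epsilon_1$. However, the direction of $\bff_1$ varies with frequency. If $\bff_1$ has no match, this forces different frequency bands of $\epsilon_1$ to decouple. Splitting $\epsilon_1$ into many narrow bands and arguing as in the central limit theorem shows that $\epsilon_1$ is Gaussian. The full proof is in Appendix~\ref{app:match}.

\vspace{.5em}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We have $\bz=\sum_j\bh_j(L)\epsilon_j+\eta$. Since $\bh_j(0)=e_j$, no two columns of $H$ are parallel. Let $j$ be a sender of the first model. By \eqref{eq:sender}, (A2) and Proposition~\ref{prop:match}, $\bh_j$ is parallel to a column $\bh'_m$ of the second model. Setting $\lambda=0$ gives $m=j$.

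The same holds with the models exchanged. If $j$ is a sender in neither, then $\bh_j$ and $\bh'_j$ are both parallel to $e_j$. Thus $H'=H\Gamma$, where $\Gamma$ is the diagonal matrix of power series $H'_{jj}/H_{jj}$, and $\Gamma(0)=I$. It follows that $A'=\Gamma^{-1}A$. Multiplying a row of $A$ by a non-zero scalar series changes neither its zero pattern nor the ratios $G_{ij}$.
\end{IEEEproof}

\vspace{.5em}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:ext}]
(a) The hidden causes add the column filters $H\beta_k$. Their values at $\lambda=0$ are $\beta_k(0)$, which are not parallel to any $e_j$. So they are not parallel to any $\bh_j$ or $\bh'_j$, and the preceding proof applies unchanged.

(b) The filters $M\bh_j$ are pairwise non-parallel, and $M\bh_j$ is parallel to a constant vector exactly when $j\notin\cS$. Applying Proposition~\ref{prop:match} in both directions gives a bijection $j\mapsto j'$ between the senders, with $M\bh_j$ parallel to $M'\bh'_{j'}$. At $\lambda=0$, this says that $Me_j$ and $M'e_{j'}$ are proportional.

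If all nodes are senders, we can relabel and rescale so that $M'=M$. Then $\bh_j$ is parallel to $\bh'_j$ for every $j$, and we conclude as before.
\end{IEEEproof}

\section{Estimation}
\label{sec:est}

Theorem~\ref{thm:main} uses the whole distribution of $\bz$. We now show that, for i.i.d.\ innovations, finitely many fourth cumulants and least squares are enough. We return to model \eqref{eq:var}, \eqref{eq:obs} and assume (A1), (A3) and the following.
\begin{enumerate}[label=(B\arabic*),leftmargin=1cm]
\item $A$ has degree at most $p$, and $\|\ba_i\|\le R$ for all $i$. Each $\epsilon_m$ is i.i.d.\ with fourth cumulant $\kappa_m$. The process $\bz$ is strictly stationary with finite fourth moments, and is scaled so that every channel has variance at most one.
\item From $T$ samples, each moment of $\bz$ of order two or four with time indices in $\{-p,\dots,2p\}$ is estimated by its time average with mean squared error at most $V/T$.
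\item $|\kappa_m|\ge\kappa>0$ for every sender $m$. For every edge $j\to i$, the first non-zero coefficient of $A_{ij}$ has modulus at least $a$, where $0<a\le R$.
\end{enumerate}
The number $p$ need only be an upper bound on the order. Condition (B2) holds for a finite $V$ if the cumulants of $\bz$ up to order eight are absolutely summable \cite{Brillinger}.

\subsection{Yule-Walker equations without noise}

Let $K(t)$ be the matrix with $d$ rows and the columns
\begin{multline}
\cum(\bz_t,z_{j,-g},z_{k,0},z_{l,r})\\-\cum(\bz_t,z_{j,-g},z_{k,r},z_{l,0}). \label{eq:K}
\end{multline}
The columns are indexed by the channels $j$ and $k\ne l$, and by the lags $0\le g\le p$ and $1\le r\le p$. The two terms differ by reversing the time order of the last two arguments. For a row $\alpha=(\alpha_1,\dots,\alpha_d)$ of polynomials of degree at most $p$, put
\[
(\alpha K)(t):=\sum_{g=0}^p\alpha^{(g)}K(t-g).
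\]

\begin{lemma}\label{lem:K}
Assume {\upshape(A1), (A3)} and {\upshape(B1)}.
\begin{enumerate}[label=\upshape(\roman*)]
\item There are rows $\omega_m(v)$, independent of the noise, such that for all $\alpha$ and $t$,
\[
(\alpha K)(t)=\sum_{m\in\cS}\sum_{v\ge0}(\alpha\bh_m)^{(t+v)}\,\omega_m(v).
\]
\item Under {\upshape(B3)}, each sender $m$ has a vector $c_m$ with $|c_m|\le R/(\kappa a)$ such that for all $\alpha$ and $t$,
\[
(\alpha K)(t)\,c_m=(\alpha\bh_m)^{(t)}.
\]
\end{enumerate}
\end{lemma}

The proofs for this section are in Appendix~\ref{app:est}. Since $\ba_i\bh_m$ is constant, part (i) gives
\begin{equation}
\sum_{g=0}^pA^{(g)}K(t-g)=0\qquad(t\ge1). \label{eq:YW}
\end{equation}
These are the Yule-Walker equations of the unobserved signal, expressed in observable quantities. Time reversal thus supplies instrumental variables. Part (ii) shows that these instruments are always informative: the impulse response of each sender is a fixed linear combination of the columns of $K$.

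\subsection{Recovery of the graph}

Define the residual norms
\[
\cR_0(\alpha):=|(\alpha K)(0)|,\qquad \cR_+(\alpha)^2:=\sum_{t=1}^{2p}|(\alpha K)(t)|^2.
\]
Let $\hat K$, $\hat\cR_0$ and $\hat\cR_+$ be the versions computed from sample moments, with sample covariances clipped to $[-1,1]$.

For a set $J$ of nodes, let $\cA_i(J)$ be the set of rows $\alpha$ of degree at most $p$ with
\[
\alpha(0)=e_i^\top,\quad\|\alpha\|\le R,\quad\alpha_m\equiv0\text{ for }m\notin J\cup\{i\}.
\]
Given a threshold $\tau>0$, the estimator has three steps.
\begin{enumerate}
\item Put $i$ into $\hat\cS$ if the minimum of $\hat\cR_0$ over $\cA_i(\{1,\dots,d\})$ exceeds $R\tau$.
\item For $j\in\hat\cS\setminus\{i\}$, report the edge $j\to i$ if the minimum of $\hat\cR_+$ over $\cA_i(\hat\cS\setminus\{j\})$ exceeds $R\tau$.
\item Let $\hat\alpha$ minimize $\hat\cR_+$ over $\cA_i(\hat\cS)$, and put $\hat G_{ij}:=-\hat\alpha_j/\hat\alpha_i$.
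\end{enumerate}
These are $O(d^2)$ least squares problems over Euclidean balls, each with at most $dp$ unknowns and $O(d^3p^3)$ equations. No model of the noise is fitted. Below, $C$ is an absolute constant.

\begin{theorem}\label{thm:est}
Assume {\upshape(A1), (A3)} and {\upshape(B1)--(B3)}, and let
\[
0<\tau\le\tau_*:=\frac{\kappa a^2}{3dR^3}.
\]
With probability at least $1-Cd^4p^4V/(T\tau^2)$, the reported graph is the true graph. For fixed $\tau$, each Taylor coefficient of $\hat G_{ij}-G_{ij}$ is $O_P(T^{-1/2})$.
\end{theorem}

With $\tau=\tau_*$, the graph is therefore recovered with probability at least $1-\delta$ once
\[
T\ge\frac{9C\,d^6p^4R^6V}{\kappa^2a^4\,\delta}.
\]
The noise affects this bound only through $V$ and the scaling in (B1). The number of noise sources does not appear. If $\kappa$ and $a$ are unknown, the choice $\tau=T^{-1/4}$ recovers the graph with probability tending to one.

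\subsection{A bound on the false positive rate}

False positives can be controlled without (A2) or (B3). Following the idea of Anderson and Rubin \cite{AR}, we ask whether any row without the edge is compatible with \eqref{eq:YW}.

\begin{cor}\label{cor:test}
Assume {\upshape(A1), (A3), (B1)} and {\upshape(B2)}. Report $j\to i$ if the minimum of $\hat\cR_+$ over $\cA_i(\{1,\dots,d\}\setminus\{j\})$ exceeds $R\tau$. Then
\[
\Pr(\text{some false edge is reported})\le\frac{Cd^4p^4V}{T\tau^2}.
\]
Suppose also that {\upshape(B3)} holds and $\tau\le\tau_*$. Then, outside an event with the same probability bound, the test reports every edge $j\to i$ for which all other children of $j$ are senders. For $d=2$, this is every edge.
\end{cor}

The bound holds in the presence of true interactions, and is uniform over all networks and noise processes with the given constants. It is a guarantee of the kind asked for in \cite{Winkler}, for a different statistic. By Section~\ref{sec:example}, TRGC itself admits no such guarantee.

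\section{Discussion}
\label{sec:disc}

Mixed measurement noise does not prevent the identification of linear Granger causality, provided that the senders are non-Gaussian. Time reversal is sufficient to remove the noise, but it has to be applied beyond second order. It then yields each directed edge and its filter, including in networks with feedback.

\subsection{Limits of identifiability}

Section~\ref{sec:example} showed that (A2) is needed. Three other restrictions in our statements also reflect real ambiguities.

\emph{Own dynamics.} If $i$ is not a sender, its innovation contributes $e_iA_{ii}(L)^{-1}\epsilon_i$ to the signal. This has the form of a source in (A3). Multiplying $\ba_i$ by a stable and stably invertible scalar filter with constant term one changes only this contribution. The two models then agree once each includes the other's contribution in its noise. This is why Theorem~\ref{thm:main} identifies $G_{ij}$ rather than $A$.

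\emph{Hidden causes.} Let $x_t=\zeta_t+\epsilon_{1,t}$ and $y_t=\zeta_{t-1}+\epsilon_{2,t}$, with a hidden cause $\zeta$ and no edge. The same process arises from an edge $x\to y$, with $\zeta$ as the innovation of $x$ and $\epsilon_1$ as sensor noise. So the condition on $\beta_k(0)$ in Theorem~\ref{thm:ext}(a) cannot be omitted.

\emph{Unknown mixing.} Let $M=[m_1,m_2]$, $x=\epsilon_1$ and $y=Lx+\epsilon_2$. For $|c|<1$,
\[
m_1\epsilon_1+m_2L\epsilon_1=m_1(1-cL)\epsilon_1+(m_2+cm_1)L\epsilon_1.
\]
The right side comes from another stable network $x\to y$, in which the receiver has the pattern $m_2+cm_1$. The receivers' own innovations can again be exchanged with noise. So Theorem~\ref{thm:ext}(b) cannot identify the patterns of non-senders in general.

\subsection{Future work}

The estimator covers less than the identifiability theorems. It requires i.i.d.\ innovations with non-zero kurtosis, and it handles neither unknown $M$ nor the hidden causes of Theorem~\ref{thm:ext}(a). We have not optimized the exponents in Theorem~\ref{thm:est}, and we report no simulations. Fourth cumulants are harder to estimate than covariances, so the record length needed for real EEG remains to be determined. Nonlinear couplings and downsampling are outside our model.

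\appendices

\section{Proof of Proposition~\ref{prop:match}}
\label{app:match}

\emph{Preliminaries.} We use two classical facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=1cm]
\item A non-zero power series with absolutely summable complex coefficients is non-zero almost everywhere on the unit circle \cite[Ch.~17]{Rudin}.
\item If a characteristic function is the exponential of a polynomial near zero, then the law is Gaussian, possibly degenerate (Marcinkiewicz; see \cite[Ch.~1]{KLR}).
\end{enumerate}

Rescale the filters so that all innovations have unit variance. Let $\cH$ be the real Hilbert space of scalar filters with $\|x\|<\infty$. We identify these with the square-integrable functions on the unit circle that satisfy $x(\bar\lambda)=\overline{x(\lambda)}$. Let $\cB\subset\cH$ consist of the bounded functions.

Since $\epsilon_m$ is white, $x[\epsilon_m]$ is defined for $x\in\cH$ and has variance $\|x\|^2$. For $\|x\|<1$, put
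\begin{align*}
\psi_m(x)&:=\log\E\exp(\ii\,x[\epsilon_m]),\\
B_m(x)[q_1,q_2]&:=\Cov_{x[\epsilon_m]}(q_1[\epsilon_m],q_2[\epsilon_m]).
\end{align*}
Then $B_m(x)$ is a bounded symmetric bilinear form on $\cH$. It is minus the second derivative of $\psi_m$ at $x$. We define $B'_m$ in the same way from $\epsilon'_m$.

\begin{lemma}\label{lem:cont}
The map $x\mapsto B_m(x)$ is continuous in the operator norm.
\end{lemma}
\begin{IEEEproof}
For $b>0$, let $\bar\epsilon_t$ be $\epsilon_{m,t}1\{|\epsilon_{m,t}|\le b\}$ minus its conditional mean given the past of $\epsilon_m$. Both $\bar\epsilon$ and $\epsilon_m-\bar\epsilon$ are martingale difference sequences. The first is bounded by $2b$. The second has variance at most $\E\,\epsilon_{m,0}^21\{|\epsilon_{m,0}|>b\}$.

Let $\|q\|\le1$. By Burkholder's inequality \cite[Ch.~2]{HH}, $\E\,q[\bar\epsilon]^4$ is at most a constant times $b^4$. The variance of $q[\epsilon_m-\bar\epsilon]$ tends to zero as $b\to\infty$, uniformly in $q$. Hence the variables $q[\epsilon_m]^2$ are uniformly integrable, and so are the products $q_1[\epsilon_m]q_2[\epsilon_m]$ with $\|q_1\|,\|q_2\|\le1$.

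If $x_n\to x$ in $\cH$, then $e^{\ii x_n[\epsilon_m]}\to e^{\ii x[\epsilon_m]}$ boundedly and in probability. So each expectation in \eqref{eq:tilt} converges uniformly in $q_1,q_2$.
\end{IEEEproof}

Suppose now that $\bff_1$ is parallel to no $\bff'_m$. We show that $\epsilon_1$ is Gaussian, which is a contradiction. We write $\bz$ for a process with the common law.

\vspace{.5em}
\noindent\emph{Step 1: Choice of two channels.}

Since $\bff_1$ is not parallel to a constant vector, it has entries $g_1\not\equiv0$ and $g_2$ for which $\rho:=g_2/g_1$ is not constant. By (F1), $\{\rho=c\}$ is a null subset of the unit circle for every complex $c$.

Two distinct circles in the plane meet in at most two points. So the sets $\{|\rho-c|=r\}$, for distinct pairs $(c,r)$ with $c$ real and $r>0$, overlap only in null sets. At most countably many of them have positive measure. Choose a real $c$ that belongs to none of these pairs, and replace $g_2$ by $g_2-cg_1$.

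We now have constant rows $\xi_1,\xi_2$ such that $g_1=\xi_1\bff_1$ and $g_2=\xi_2\bff_1$ are not identically zero, and such that $\rho=g_2/g_1$ satisfies
\begin{equation}
\{|\rho|=r\}\text{ is a null set for every }r\ge0. \label{eq:null}
\end{equation}

\noindent\emph{Step 2: Removing the noise.}

For a row filter $u$ with finitely many coefficients, weak stationarity gives
\[
\Var u[\bz]\le\sup_{|\lambda|=1}|u(\lambda)|^2\ \E|\bz_0|^2.
\]
Choose $\delta_0>0$ so that this is at most $1/4$ whenever $|u|\le\delta_0$ on the circle. Then $\|u\bff_m\|$ and $\|u\bff'_m\|$ are at most $1/2$.

For scalar filters $q_1,q_2$ with finitely many coefficients, consider
\[
\sum_{t,t'}q_1^{(t)}q_2^{(t')}\,\xi_1D^u_\bz(-t,-t')\,\xi_2^\top.
\]
This depends only on the law of $\bz$. By additivity, the term $\bff_m(L)\epsilon_m$ contributes $\Lambda_m(u\bff_m)$ to it, where
\begin{align*}
\Lambda_m(x):={}&B_m(x)[q_1\,\xi_1\bff_m,\ q_2\,\xi_2\bff_m]\\
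&-B_m(x)[q_1\,\xi_2\bff_m,\ q_2\,\xi_1\bff_m].
\end{align*}
Define $\Lambda'_m$ likewise. By Lemma~\ref{lem:noise}, the contributions of $\eta$ and $\eta'$ do not depend on $u$. Therefore
\begin{equation}
\sum_m\Lambda_m(u\bff_m)-\sum_m\Lambda'_m(u\bff'_m) \label{eq:const}
\end{equation}
takes the same value at $u$ as at $0$.

This statement no longer involves the noise. By continuity, it extends to all $q_1,q_2\in\cH$. It also extends to all rows $u$ with entries in $\cB$ and $|u|\le\delta_0$. Indeed, the Fej\'er means of such a $u$ obey the same bound and converge to it in $\cH$, and the filters $\bff_m,\bff'_m$ are bounded.

\vspace{.5em}
\noindent\emph{Step 3: Removing the other filters.}

List $\bff_2,\dots,\bff_{N_1},\bff'_1,\dots,\bff'_{N_2}$ as $\mathbf r_1,\dots,\mathbf r_N$, where $N\ge1$. None is parallel to $\bff_1$. For each $j$, a non-zero $2\times2$ minor of $[\bff_1,\mathbf r_j]$ therefore gives a causal summable row $w_j$ with
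\[
w_j\mathbf r_j=0,\qquad \mu_j:=w_j\bff_1\not\equiv0.
\]
For $\sigma>0$, let $S_\sigma$ be the part of the circle on which $|g_1|,|g_2|,|\mu_1|,\dots,|\mu_N|$ are all at least $\sigma$. It is invariant under conjugation. By (F1), it increases to a set of full measure as $\sigma\downarrow0$.

Fix $\sigma$, and fix $\phi\in\cB$ that vanishes outside $S_\sigma$. The bounded rows $u_j:=(\phi/\mu_j)w_j$ satisfy $u_j\bff_1=\phi$ and $u_j\mathbf r_j=0$. Write $\Delta_vF(x):=F(x+v)-F(x)$.

Let $x\in\cB$ with $|x|\le t_0|\phi|$ pointwise, and let $|\theta|\le t_0$. Apply $\Delta_{\theta u_1}\cdots\Delta_{\theta u_N}$ to \eqref{eq:const} at the point $u=(x/\mu_1)w_1$. If $t_0>0$ is small enough, all rows involved are bounded by $\delta_0$, so the result is zero. The $j$-th difference annihilates the term with filter $\mathbf r_j$. What remains is $\Delta_{\theta\phi}^N\Lambda_1(x)=0$. In terms of
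\[
\Theta(x):=\Delta^N_{\theta\phi}\psi_1(x),\qquad X(x):=\Delta^N_{\theta\phi}B_1(x),
\]
this says that, for all $q_1,q_2\in\cH$,
\begin{equation}
X(x)[q_1g_1,q_2g_2]=X(x)[q_1g_2,q_2g_1]. \label{eq:twist}
\end{equation}

\noindent\emph{Step 4: Frequency bands decouple.}

On $S_\sigma$, the functions $1/g_1$, $\rho$ and $1/\rho$ are bounded. Let $q_1,q_2\in\cH$ vanish outside $S_\sigma$. Inserting $q_1/g_1$ and $q_2/(g_1\rho)$ in \eqref{eq:twist} gives $X(x)[q_1,q_2]=X(x)[q_1\rho,q_2/\rho]$. By iteration,
\[
X(x)[q_1,q_2]=X(x)[q_1\rho^n,q_2\rho^{-n}]\qquad(n\ge1).
\]
Suppose that $q_1$ is supported in $\{|\rho|\le r\}$ and $q_2$ in $\{|\rho|\ge r'\}$, with $r<r'$. Then the right side is $O((r/r')^n)$, so
\begin{equation}
X(x)[q_1,q_2]=0. \label{eq:decouple}
\end{equation}
Letting $r'\downarrow r$ and using continuity in $q_2$, we see that \eqref{eq:decouple} also holds when $q_2$ is supported in $\{|\rho|>r\}$.

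\vspace{.5em}
\noindent\emph{Step 5: Gaussianity.}

By \eqref{eq:null}, for any integer $J\ge1$ we can write $\phi=\phi_1+\dots+\phi_J$, where
\[
\phi_j=\phi\,1\{r_{j-1}<|\rho|\le r_j\},\qquad\|\phi_j\|^2=\|\phi\|^2/J.
\]
Each $\phi_j$ is in $\cB$, because $|\rho|$ is invariant under conjugation of $\lambda$. Consider $\Theta(\sum_jt_j\phi_j)$ on the cube $[-t_0,t_0]^J$. By \eqref{eq:decouple}, its mixed second derivatives vanish. It is therefore a sum of functions of the single variables $t_j$. Hence $F(t):=\Theta(t\phi)$ satisfies
\[
F''(t)=-\sum_{j=1}^JX(t\phi_j)[\phi_j,\phi_j],
\]
and so
\[
|F''(t)-F''(0)|\le\|\phi\|^2\max_j\|X(t\phi_j)-X(0)\|.
\]
The left side does not depend on $J$. The right side tends to zero as $J\to\infty$, by Lemma~\ref{lem:cont}. Thus $F$ is a polynomial of degree at most two on $[-t_0,t_0]$.

Put $F_0(t):=\psi_1(t\phi)$, so that $F=\Delta_\theta^NF_0$. We have shown that $\Delta_\theta^{N+3}F_0(t)=0$ for all small $t$ and $\theta$. Divide by $\theta^{N+3}$ and let $\theta\to0$. The derivative of $F_0$ of order $N+3$ then vanishes near zero in the sense of distributions, so $F_0$ is a polynomial near zero. By (F2), $\phi[\epsilon_1]$ is Gaussian.

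As $\sigma$ varies, the admissible $\phi$ are dense in $\cH$. Mean-square limits of Gaussian variables are Gaussian. So every finite linear combination of the $\epsilon_{1,t}$ is Gaussian, which is the desired contradiction. \hfill$\square$

\section{Proofs for Section~\ref{sec:est}}
\label{app:est}

\subsection{Proof of Lemma~\ref{lem:K}}

(i) Cumulants of independent processes add. The contribution of $\eta$ to row $i$ of \eqref{eq:K} is
\[
-\partial_x\partial_y\big[D^u_\eta(0,r)\big]_{kl}\Big|_{x=y=0},\quad u[\eta]=x\,\eta_{i,t}+y\,\eta_{j,-g}.
\]
It vanishes by Lemma~\ref{lem:noise}.

For the signal, write $\bs_t=\sum_{m,v}\bh_m^{(t+v)}\epsilon_{m,-v}$. Multilinearity and independence give
\[
K(t)=\sum_m\sum_v\bh_m^{(t+v)}\omega_m(v),
\]
where the entry of $\omega_m(v)$ with index $(j,g,k,l,r)$ is
\begin{equation}
\kappa_mH_{jm}^{(v-g)}\Big(H_{km}^{(v)}H_{lm}^{(v+r)}-H_{km}^{(v+r)}H_{lm}^{(v)}\Big). \label{eq:omega}
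\end{equation}
The factor $H_{jm}^{(v-g)}$ vanishes for $v<0$. The bracket vanishes for $m\notin\cS$, by \eqref{eq:sender}. Applying $\alpha$ proves (i).

(ii) Let $r$ be the smallest lag at which $A^{(r)}_{lm}\neq0$ for some $l\ne m$, and fix such an $l$. By (B3), $|A_{lm}^{(r)}|\ge a$. The recursion
\[
\bh_m^{(v)}=-\sum_{g=1}^vA^{(g)}\bh_m^{(v-g)}\qquad(v\ge1)
\]
shows that $\bh_m^{(v)}$ is a multiple of $e_m$ for $v<r$, and that $H_{lm}^{(r)}=-A_{lm}^{(r)}$.

Let $c_m$ have the entry $A_{mj}^{(g)}/(\kappa_mH_{lm}^{(r)})$ at each index $(j,g,m,l,r)$, and zeros elsewhere. Then $|c_m|\le R/(\kappa a)$. Since $AH=I$, the sum $\sum_{j,g}A_{mj}^{(g)}H_{jm'}^{(v-g)}$ equals one if $(m',v)=(m,0)$, and zero otherwise. For $(m',v)=(m,0)$ and $k=m$, the bracket in \eqref{eq:omega} equals $H_{lm}^{(r)}$. Hence $K(t)c_m=\bh_m^{(t)}$ for all $t$, which proves (ii). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:est}}

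\noindent\emph{Sampling error.}
Let $E_T$ be the spectral norm of the block matrix with blocks $\hat K(t-g)-K(t-g)$, for $0\le g\le p$ and $0\le t\le2p$. For $\|\alpha\|\le R$,
\begin{equation}
|\hat\cR_0(\alpha)-\cR_0(\alpha)|,\ |\hat\cR_+(\alpha)-\cR_+(\alpha)|\ \le RE_T. \label{eq:pert}
\end{equation}
A fourth cumulant is a fourth moment minus three products of covariances. The true and the clipped covariances lie in $[-1,1]$. By (B2), each entry of the block matrix therefore has root mean square at most $14\sqrt{V/T}$. There are at most $12d^4p^4$ entries, so
\begin{equation}
\E\,E_T^2\le\frac{Cd^4p^4V}{T},\qquad \Pr(E_T>\tau)\le\frac{Cd^4p^4V}{T\tau^2}. \label{eq:cheb}
\end{equation}
From now on, assume $E_T\le\tau\le\tau_*$.

\vspace{.5em}
\noindent\emph{Step 1: The senders.}
If $i\notin\cS$, then $\ba_i\bh_m=0$ for all $m\in\cS$. By Lemma~\ref{lem:K}(i), $\cR_0(\ba_i)=0$. So $\hat\cR_0(\ba_i)\le R\tau$, and $i\notin\hat\cS$.

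If $i\in\cS$ and $\alpha(0)=e_i^\top$, then $(\alpha\bh_i)^{(0)}=1$. By Lemma~\ref{lem:K}(ii),
\[
\cR_0(\alpha)\ge\kappa a/R\ge3R\tau_*.
\]
By \eqref{eq:pert}, $i\in\hat\cS$. Thus $\hat\cS=\cS$.

\vspace{.5em}
\noindent\emph{Step 2: The edges.}
If $j\to i$ is absent, then $\ba_i\in\cA_i(\cS\setminus\{j\})$, and $\cR_+(\ba_i)=0$ by \eqref{eq:YW}. So the edge is not reported.

For any $\alpha\in\cA_i(\cS)$, put $y_m:=\alpha\bh_m$. Then
\begin{equation}
\alpha=\alpha HA=\sum_my_m\ba_m. \label{eq:expand}
\end{equation}
We have $y_i(0)=1$ and $y_m(0)=0$ for $m\ne i$. For $m\notin\cS\cup\{i\}$, we have $y_m\equiv0$, because $\alpha_m\equiv0$ and $\bh_m$ is parallel to $e_m$. For $m\in\cS$, Lemma~\ref{lem:K}(ii) gives
\begin{equation}
\Big(\sum_{t=1}^{2p}|y_m^{(t)}|^2\Big)^{1/2}\le\frac{R}{\kappa a}\,\cR_+(\alpha). \label{eq:y}
\end{equation}

Now let $j\to i$ be present, and let $\alpha_j\equiv0$. Let $r\le p$ be the first lag with $A_{ij}^{(r)}\ne0$. The coefficient of $\lambda^r$ in entry $j$ of \eqref{eq:expand} is
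\begin{equation}
0=A_{ij}^{(r)}+\sum_{m\in\cS\setminus\{i\}}\sum_{t=1}^ry_m^{(t)}A_{mj}^{(r-t)}. \label{eq:onset}
\end{equation}
By \eqref{eq:y} and the Cauchy-Schwarz inequality, $a\le dR^2\cR_+(\alpha)/(\kappa a)$. That is, $\cR_+(\alpha)\ge3R\tau_*$. By \eqref{eq:pert}, the edge is reported.

\vspace{.5em}
\noindent\emph{Step 3: The filters.}
Since $\ba_i\in\cA_i(\cS)$, the minimizer satisfies $\cR_+(\hat\alpha)\le2RE_T$. Apply \eqref{eq:expand} to $\hat\alpha$. The term $m=i$ cancels in
\[
P:=A_{ii}\hat\alpha-\hat\alpha_i\ba_i=\sum_{m\in\cS\setminus\{i\}}y_m\,(A_{ii}\ba_m-A_{mi}\ba_i).
\]
The left side has degree at most $2p$. Its coefficients thus involve only $y_m^{(1)},\dots,y_m^{(2p)}$, and they are $O(E_T)$ by \eqref{eq:y}. Finally,
\[
\hat G_{ij}-G_{ij}=-P_j/(\hat\alpha_iA_{ii}).
\]
Both factors of the denominator have constant term one and norm at most $R$. So each Taylor coefficient of the difference is $O(E_T)$, and \eqref{eq:cheb} completes the proof. \hfill$\square$

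\subsection{Proof of Corollary~\ref{cor:test}}

Equations \eqref{eq:YW}, \eqref{eq:pert} and \eqref{eq:cheb} do not use (B3). If $j\to i$ is absent, then $\ba_i$ is admissible and $\hat\cR_+(\ba_i)\le RE_T$. So no false edge is reported when $E_T\le\tau$.

Now assume (B3) and $E_T\le\tau\le\tau_*$. Let $j\to i$ be present, with all other children of $j$ in $\cS$. Then $A_{mj}\equiv0$ for $m\notin\cS\cup\{i\}$. Hence \eqref{eq:onset} holds for every admissible $\alpha$, even though the corresponding $y_m$ need not vanish. The bound \eqref{eq:y} also holds for such $\alpha$. As in Step~2, $\cR_+(\alpha)\ge3R\tau_*$, and the edge is reported. \hfill$\square$

\end{document}
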